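# Rigidity of shuffle-compatible permutation statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a converse to the known shuffle theorems. If a finite tuple of linear combinations of vincular pattern counts is shuffle-compatible, then, apart from the relative order of boundedly many letters at the two ends, it is a function of the length and either (des, maj) or (des, pk). Among such tuples that are descent statistics, we exhibit two explicit chains of which all others are coarsenings. We also prove Tang's conjecture that the descent set, peak set and valley set are the only nontrivial statistics that are both shuffle-compatible and substring-compatible.

## 1. Introduction

A *permutation* is a word with distinct letters, and a *statistic* is a function of their relative order. For permutations $\pi,\sigma$ with no common letter, $\pi⧢\sigma$ is the set of their shuffles. A statistic st is *shuffle-compatible* if its distribution on $\pi⧢\sigma$ depends only on $\mathrm{st}(\pi)$, $\mathrm{st}(\sigma)$, $|\pi|$ and $|\sigma|$. It is a *descent statistic* if it depends only on the length and the descent set. We write $n$ for length, and compare statistics by the partitions they induce in each length.

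### Previous results

Stanley [8] showed that the descent set Des is shuffle-compatible. He also showed that the distribution of $(\operatorname{des}\tau,\ \operatorname{maj}\tau-\operatorname{maj}\pi-\operatorname{maj}\sigma)$ over $\tau\in\pi⧢\sigma$ depends only on the lengths and descent numbers of $\pi$ and $\sigma$. Stembridge [9] treated the peak set Pk, and hence the valley set Val.

Gessel and Zhuang [4] began the general study of which statistics are shuffle-compatible, and found many examples, including (pk, des). Grinberg [5] and Baker-Jarvis and Sagan [2] added more. Yang and Yan [11] proved the conjectured shuffle-compatibility of (udr, pk, des). This triple is equivalent to pk and des together with the directions of the first and last steps.

Much less is known about necessary conditions. Gessel and Zhuang conjectured that every shuffle-compatible statistic is a descent statistic. Kantarcı Oğuz [6] gave a counterexample in length 4, and Grinberg [5] obtained the conclusion under a stronger compatibility hypothesis. Tang [10] calls st *substring-compatible* if $\mathrm{st}(\pi)$ and $|\pi|$ determine every $\mathrm{st}(\pi_i\cdots\pi_j)$. He conjectured Theorem C below. He proved that a counterexample must be trivial in lengths at most 6, and must first become nontrivial in a prime power length.

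### New results

A *vincular pattern* is a permutation pattern in which specified neighbouring entries must occupy adjacent positions. Following Babson and Steingrímsson [1], a *pattern function* is a finite linear combination of numbers of occurrences of vincular patterns. A *pattern statistic* is a finite tuple of real pattern functions.

Examples include inv, des, maj, pk, udr, all classical and consecutive pattern counts, and the Mahonian statistics of [1]. Any function of the pattern of the first $L$ letters is also a pattern function: count the occurrences of a consecutive pattern and subtract those preceded by a letter. The same holds for the last $L$ letters.

Let $B_L(\pi)$ be the pattern formed by the first $L$ and last $L$ letters of $\pi$ together.

**Theorem A.** *Let $f$ be a shuffle-compatible pattern statistic. There is an $L$ such that one of the following holds for permutations of length $n\ge 2L$.*

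1. *For each value of $B_L$, $f$ is a polynomial in $n$, des and maj.*
2. *For each value of $B_L$, $f$ is a polynomial in $n$, des and pk.*

There is no bound on the size of the patterns, and $f$ is not assumed to be a descent statistic. For example, no shuffle-compatible pattern statistic determines inv, or $\sum_{i\in\mathrm{Des}}i^2$, or both maj and pk.

Theorem A shows that the Gessel–Zhuang conjecture holds for pattern statistics except at the two ends. This exception is necessary. The function $\Psi$ of [6] takes the values $\pm1$ equally often on every proper shuffle set of length 4. Hence $\Psi(\pi_1\pi_2\pi_3\pi_4)$, taken to be $0$ for $n<4$, is a shuffle-compatible pattern statistic that fails to be a descent statistic in every length $n\ge4$.

Let $\mathrm{Des}_{L,L}$ record which of the first $L$ and last $L$ steps are descents.

**Theorem B.** *For each $L\ge1$, the pattern statistics*
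$$\mathsf M_L=(\mathrm{des},\mathrm{maj},\mathrm{Des}_{L,L}),\qquad \mathsf P_L=(\mathrm{des},\mathrm{pk},\mathrm{Des}_{L,L})$$
*are shuffle-compatible. Every shuffle-compatible pattern statistic that is a descent statistic is a coarsening of one of them.*

Here $\mathsf P_1$ is the statistic of Yang and Yan. Within this class, their theorem and Stanley's can be refined only by recording more about the ends.

**Theorem C.** *Up to equivalence, the only statistics that are both shuffle-compatible and substring-compatible are Des, Pk, Val and the trivial statistic.*

We do not classify arbitrary shuffle-compatible statistics, or list which coarsenings of $\mathsf M_L$ and $\mathsf P_L$ are shuffle-compatible.

Section 2 gives two tools and Section 3 proves Theorem C. Sections 4–9 prove Theorem A by encoding $f$ in nilpotent groups on which insertion of a letter is a cocycle. Section 10 proves Theorem B.

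## 2. Two tools

Letters are rational numbers. We evaluate statistics on arbitrary words by regarding equal letters as increasing from left to right. Shuffle-compatibility then applies to any two words with no common letter. For a set $\mathcal S$ of words, $\Phi(\mathcal S)$ means $\sum_{w\in\mathcal S}\Phi(w)$. Square brackets denote indicators.

Linear extensions of a finite poset are connected by adjacent transpositions. We use this in the following form.

**(LE)** If two permutations agree in the comparisons on a set of pairs of positions, they are connected by swaps of consecutive values at pairs of positions outside that set.

**Lemma 1.** *Let $\mathcal X,\mathcal Y$ be sets of nonempty words. Assume $\mathcal X$ is closed under inserting letters before the last letter, and $\mathcal Y$ under inserting letters after the first. Let $\Phi,\Phi'$ take values in an abelian group. Suppose*
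$$\Phi(XuY⧢\sigma)=\Phi'(XvY⧢\sigma)$$
*for all $X\in\mathcal X$, $Y\in\mathcal Y$ and all permutations $\sigma$, possibly empty, sharing no letter with $X,u,v,Y$. Then, for the same $X,Y,\sigma$,*
$$\Phi\big(X(u⧢\sigma)Y\big)=\Phi'\big(X(v⧢\sigma)Y\big).$$

*Proof.* Cut each shuffle after the last letter of $X$ and before the first letter of $Y$. This partitions $XuY⧢\sigma$ into sets $X'(u⧢\sigma')Y'$, indexed by triples $(X',\sigma',Y')$ that do not depend on $u$. Only $(X,\sigma,Y)$ has $\sigma'=\sigma$. Induct on $|\sigma|$. ∎

For $S\subseteq\{1,\dots,b-1\}$, let $\sigma_S$ be the layered permutation of length $b$ with descent set $S$: each maximal decreasing run lies below the next. Write it on letters so close to a number $y$ that they compare with all other letters as $y$ does. We use the signed sum
$$\sigma=\sum_S(-1)^{|S|}\sigma_S,$$
which lifts the power sum $p_b$ from quasisymmetric functions. *Toggling $i$*, that is, changing whether $i\in S$, reverses the sign. It preserves the patterns of $\sigma_1\cdots\sigma_i$ and $\sigma_{i+1}\cdots\sigma_b$.

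Let $b\ge2$, and let $\ell,r$ be real statistics on lengths $K,K'>b$. Consider a permutation $U\beta V$ with $|U|=K-b$, $|\beta|=b-1$ and $|V|=K'-b$. Let $\alpha$ be the last letter of $U$ and $\delta$ the first letter of $V$. Define
$$
\begin{aligned}
C_b(\ell,r)={}&\sum_{j=1}^b \ell(U\beta_1\cdots\beta_{j-1}\sigma_1\cdots\sigma_{b-j+1})\;r(\sigma_{b-j+1}\cdots\sigma_b\,\beta_j\cdots\beta_{b-1}V)\\
&-\ell(U\sigma)\,r(\alpha\beta V)-\ell(U\beta\delta)\,r(\sigma V),
\end{aligned}
$$
where each product is summed over $S$ with signs. The equation $C_b(\ell,r)=0$ means vanishing for all $U,\beta,V,y$.

If $\ell$ ignores its last letter, then $C_b(\ell,r)=0$. Indeed, the term $j=b$ cancels the last term, and the others vanish by toggling. Similarly, $C_b(\ell,r)=0$ if $r$ ignores its first letter.

Say that $(\ell,r)$ has *shape $b$* if, for some statistics $\ell_b,r_b$,
$$\ell(z)=\ell_b(z_1\cdots z_{K-b})\,[z_{K-b}<\dots<z_K],\qquad r(z)=[z_1>\dots>z_{b+1}]\,r_b(z_{b+1}\cdots z_{K'}).$$
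It has *opposite shape $b$* if this holds with all inequalities reversed.

**Lemma 2.** *Suppose $\ell,r\neq0$, the pair $(\ell,r)$ has shape $b-1$, and $C_b(\ell,r)=0$.*

- *If $b=2$, then $(\ell,r)$ has shape 2, or $(\ell-\ell_1,r-r_1)$ has opposite shape 2.*
- *If $b\ge3$, then $(\ell,r)$ has shape $b$. This also holds with opposite shapes throughout.*

*Proof.* For $b=2$ the hypothesis reads
$$\ell_1(Uy)\,r_1(\beta V)\big([y>\beta]-[\alpha>\beta]\big)=\ell_1(U\beta)\,r_1(yV)\big([y>\beta]-[\delta>\beta]\big).$$
Take $\alpha<\beta<y$ and $\beta<\delta$. We see that $\ell_1$ cannot be nonzero on a word ending in an ascent while $r_1$ is nonzero on a word beginning with an ascent. The same holds for descents.

Suppose $\ell_1$ is supported on final ascents and $r_1$ on initial descents. For $\alpha,\delta<\beta<y$ we get
$$\ell_1(Uy)\,r_1(\beta V)=\ell_1(U\beta)\,r_1(yV).$$
Given $U,\beta,y$, choose $V$ with $r_1(\beta V)\ne0$ and no letter between $\beta$ and $y$. Then $\ell_1(Uy)=\ell_1(U\beta)$. Choosing $U$ instead gives $r_1(yV)=r_1(\beta V)$. This is shape 2. The other possibility for the supports gives opposite shape 2 in the same way.

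For $b\ge3$, take $\beta_1>\dots>\beta_{b-1}$ and $r_{b-1}(\beta_{b-1}V)\ne0$. The terms with $j\ge3$ and the last term vanish, leaving
$$\ell_{b-1}(Uy)\big([y>\beta_1]-[\alpha>\beta_1]\big)=\ell_{b-1}(U\beta_1)\,[y>\beta_1].$$
Taking $y<\beta_1<\alpha$ shows that $\ell_{b-1}(Uy)=0$ for $y<\alpha$. Taking $\alpha<\beta_1<y$ shows that it is independent of $y$ for $y>\alpha$. So $\ell$ has the required form. Taking $\beta$ increasing gives the form of $r$. For opposite shapes, reverse the inequalities. ∎

## 3. Proof of Theorem C

The four statistics have both properties [8, 9, 10]. Conversely, let st have both. If $g,g'$ are real functions of st on lengths $K,K'$, then
$$(g*g')(\tau)=g(\tau_1\cdots\tau_K)\,g'(\tau_K\cdots\tau_{K+K'-1})$$
is also a function of st.

**Step 1: st is a descent statistic.** Suppose this first fails in length $a$. By (LE), st changes when consecutive values $y,y'$ are swapped in some $uyvy't$ with $v$ nonempty. Choose $|t|$ minimal.

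If $t$ is nonempty, the shorter permutations $uyvy'$ and $uy'vy$ are st-equivalent. Pair their shuffles with $t$ by the swap. By minimality of $|t|$, every pair except the original one is st-equivalent. This contradicts shuffle-compatibility, so $t$ is empty. Symmetrically, there is an example with $u$ empty.

We therefore have functions $g,g'$ of st on length $a$ such that $g(uy_1vy)$ changes when $y$ crosses $y_1$, and $g'(yv'y_2t)$ changes when $y$ crosses $y_2$. Here $v,v'$ are nonempty. Realize both patterns with $y,y_1,y_2$ consecutive in value, and consider
$$(g*g')(uy_1vv'y_2t⧢y).$$
Neither factor ever sees both $y_1$ and $y_2$. So this sum is a function of the two bits $[y>y_1]$ and $[y>y_2]$. By shuffle-compatibility, applied to both orders of $y_1,y_2$, it is constant.

Each term depends on only one bit, except the term in which $y$ lies between $v$ and $v'$. That term is a product of nonconstant functions of the two bits, so its mixed second difference is nonzero. This is a contradiction.

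**Step 2: if st is trivial in length $b\ge2$, then $C_b(g,g')=0$** for all functions $g,g'$ of st on lengths greater than $b$.

All $\sigma_S$ are equivalent, so $(g*g')(U\beta V⧢\sigma)=0$. For a descent statistic, shuffles in which $\sigma$ is not contiguous cancel by toggling. The contiguous insertions covering position $K$ give the sum over $j$ in $C_b$. Those before $\alpha$ give $-g(U\sigma)g'(\alpha\beta V)$, since $g(U⧢\sigma)=0$. Those after $\delta$ give the last term.

**Step 3: st is nontrivial in length 2 or 3.** If it is nontrivial in length 2, it determines Des and so is equivalent to Des. Assume it is trivial in length 2.

Encode descent sets as words in $A$ (ascent) and $D$ (descent), and put $e=A-D$. Write $\equiv$ for congruence modulo differences of st-equivalent words. Up to functions ignoring the last and first letter respectively, any pair $(g,g')$ has shape 1, with $\ell_1(X)=g(Xe)$ and $r_1(Y)=-g'(eY)$. Step 2 and Lemma 2 give
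$$g(XAe)\,g'(eAY)=g(XDe)\,g'(eDY)=0.\tag{1}$$

Inserting a letter into $12$ and $21$ gives $AA\equiv DD$. By (1), $AA\equiv AD$ or $AA\equiv DA$. So in length 3, st is Pk or Val. By complementation assume it is Pk. Then st determines Pk in every length. Using the peak indicator as one factor in (1) gives
$$eAY\equiv0,\qquad XDe\equiv0\qquad\text{for all }X,Y.$$

Next we show $XDeAY\equiv0$ by induction on $|X|$. Shuffle a permutation with descent word $w=XAY$ with $12-21$, written on smaller letters. The two end terms $eAw$ and $wDe$ vanish, so
$$\sum_i w_{<i}\,DeA\,w_{>i}\equiv0.$$
Each summand is a difference of two words with the same peak set. Since st determines Pk, we may separate the summands by peak set. Those with $i\le|X|$ vanish by induction.

A summand with $i>|X|+1$ has the form $XAY_1DeAY_2$. If the initial $A$-run of $AY_1$ has length $p$, this summand has $AD$ in positions $|X|+p,\ |X|+p+1$. The word $XDAAY$ does not. Hence $XDeAY\equiv0$.

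Before, between and after its factors $AD$, a descent word consists of blocks $D^iA^j$. The relations just proved therefore connect all words with a given peak set. So st is Pk.

**Step 4: st first becomes nontrivial in length $a\ge4$.** Let $g$ be a nonconstant function of st on length $a$. It depends on its last letter. Otherwise it depends only on its first $j<a$ letters, with $j$ minimal. For $y$ maximal, the constant $g(\pi⧢y)$ would then equal $(a-j)g(\pi_1\cdots\pi_j)$ plus a function of $\pi_1\cdots\pi_{j-1}$, contradicting minimality. Similarly, $g$ depends on its first letter.

Apply Step 2 and Lemma 2 to $(g,g)$ for $b=2,\dots,a-1$. Up to complementation, we obtain $c,c'\ne0$ with
$$g=c\,[\text{increasing}]+g_1=c'\,[\text{decreasing}]+g_2,$$
where $g_1$ ignores the last letter and $g_2$ ignores the first. Fix the $a-2\ge2$ middle letters in increasing order, and take a mixed difference in the two end letters. It can be nonzero in the first expression but is always zero in the second. So this case does not occur. ∎

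## 4. The groups of a pattern statistic

Let $f$ be a shuffle-compatible pattern statistic using patterns of size at most $N$, where $N\ge3$. Include the length among its components. Put $L=N+1$ and $s=0^L$. A word is *padded* if it begins and ends with $s$.

We use three standard facts [3, 7].

- In a torsion-free nilpotent group, if $x^k$ commutes with $x'$ and $k\ne0$, then $x$ commutes with $x'$.
- Such a group embeds in its rational Malcev completion.
- If a subsemigroup $M$ generates a nilpotent group, that group is $MM^{-1}$, and every homomorphism from $M$ to a group extends to it.

### A linear representation

We adapt the usual Magnus representation of subword counts. Take the real vector space with basis all sequences of at most $N$ letters, each marked *free* or *glued*. Operators act on the right.

Let $E$ fix the empty sequence and those ending in a free letter, and kill the others. For a letter $x$, let $\rho(x)$ be $E$ plus the two operators that append a marked $x$. These two operators are zero on sequences of length $N$. Extend $\rho$ multiplicatively to words.

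Applied to the empty sequence, $\rho(w)$ lists the marked subsequences of $w$ in which no letter is skipped immediately after a glued letter. Hence $f(w)$, des, pk, maj and the multiplicity of each letter are linear functions of $\rho(w)$.

Let $\mathcal N$ be the algebra of operators that strictly increase length, so $\mathcal N^L=0$. We have $\rho(0)^2-\rho(0)\in\mathcal N$. Let $\varepsilon\in E+\mathcal N$ be the spectral projection of $\rho(0)$ for the eigenvalue 1. Then $\rho(s)=\varepsilon\rho(s)=\rho(s)\varepsilon$. Define
$$\langle w\rangle=\varepsilon\rho(w)\varepsilon,$$
an element of the nilpotent group $\varepsilon+\varepsilon\mathcal N\varepsilon$. We have $\langle vw\rangle=\langle v\rangle\langle w\rangle$ if $v$ ends with $s$ or $w$ begins with $s$. For padded $u$, we have $\langle u\rangle=\rho(u)$.

**Lemma 3.** *If $|m|\ge L$, then $\rho(vmw)=\rho(vm)\langle m\rangle^{-1}\rho(mw)$. In particular, $\langle vmw\rangle=\langle vm\rangle\langle m\rangle^{-1}\langle mw\rangle$.*

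*Proof.* Let $J(m)=\rho(m)-\rho(m)\langle m\rangle^{-1}\rho(m)$, so $J(m)\varepsilon=0$. For a letter $x$, put $H=1-\langle mx\rangle^{-1}\rho(mx)$. Since $\varepsilon\rho(mx)H=0$,
$$J(mx)=\rho(mx)H=J(m)\rho(x)H=J(m)(\rho(x)-\varepsilon)H.$$
By induction, $J(m)$ increases length by at least $|m|$. It therefore vanishes for $|m|\ge L$. ∎

For an alphabet $\Sigma\ni0$, let $\Gamma_\Sigma$ be the group generated by all $\langle w\rangle$ with $w$ over $\Sigma$. It is generated by padded words. Write $\Gamma=\Gamma_{\mathbb Q}$, and $\Gamma^y=\Gamma_{\mathbb Q\setminus\{y\}}$ for $y\neq0$. The functions $n$, des, pk and the *content* (the vector of letter multiplicities) extend from padded words to homomorphisms on $\Gamma$.

**Density.** A product $g_1^{j_1}\cdots g_r^{j_r}$ depends polynomially on the integers $j_i$. Any finitely many elements of $\Gamma_\Sigma$ lie in one such family with padded $g_i$. Consequently, if at each pair of padded words one of finitely many polynomial maps on $\Gamma_\Sigma^2$ vanishes, then one of these maps vanishes identically. To see this, apply the observation to the product of their squared norms.

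### Frames

A *frame* is a pair $\varphi=(P,Q)$ of words of length $L$. By Lemma 3, for $w=PvQ$,
$$\rho(w)=\rho(P)\langle P\rangle^{-1}\langle w\rangle\langle Q\rangle^{-1}\rho(Q).$$
So there is a linear map $f_\varphi$ with $f(w)=f_\varphi(\langle w\rangle)$ for all such $w$. Define
$$G_\varphi=\Gamma\big/\{g: f_\varphi(xgx')=f_\varphi(xx')\text{ for all }x,x'\in\Gamma\}.$$
This nilpotent group is torsion-free, because a periodic polynomial is constant.

**Lemma 4.** *Suppose padded words $u,v$ are equal in every $G_\varphi$, and the permutation $\sigma$ shares no letter with them. Then $u⧢\sigma$ and $v⧢\sigma$ give the same multiset in every $G_\varphi$.*

*Proof.* We have $f(XuY)=f(XvY)$ whenever $|X|,|Y|\ge L$. By Lemma 1, $f$ has the same distribution on $X(u⧢\sigma)Y$ and $X(v⧢\sigma)Y$. This holds even if $X,Y$ contain letters of $\sigma$: slightly decrease those letters in $X$ and increase them in $Y$.

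Take $X=PX'$ and $Y=Y'Q$ with $X',Y'$ padded. For each $(X',Y')$, one of the finitely many bijections $u⧢\sigma\to v⧢\sigma$ preserves $f$ in this context. By density, one bijection preserves $f_\varphi$ in all contexts from $\Gamma$. ∎

### Range

For a homomorphism $h:\Gamma_\Sigma\to\mathbb R$, write $h(w)=h(\langle w\rangle)$. For $k\geq1$, say $h$ has *range at most $k$* if
$$h(vmw)=h(vm)-h(m)+h(mw)\qquad\text{whenever }|m|=k-1.$$
Multiples of $n$ have range 0. By Lemma 3, every $h$ has range at most $L+1$.

For $1\le k\le L+1$, range at most $k$ means that on padded words $h$ is the sum of a *window function* $\eta$ over the cyclic factors of length $k$. One can take $\eta(mz)=h(mz)-h(m)$.

For a padded word $u$ avoiding $y$, let $u^{(p)}$ be $u$ with $y$ inserted after its $p$th letter. Put
$$T_yh(u)=\sum_{p=1}^{|u|}\big(h(u^{(p)})-h(u)\big).$$
Each old window is broken by $k-1$ insertions, and each new window involves only $k-1$ old letters. Thus, for $h$ of range at most $k$, on words avoiding $y$,
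$$T_yh=(1-k)h+(\text{a homomorphism of range less than }k).\tag{2}$$
For $k=0$ this says $T_yn=n$.

## 5. Insertion is a cocycle

Fix $G=G_\varphi$ and $y\ne0$. Call the elements $\langle u^{(p)}\rangle\langle u\rangle^{-1}$ *$y$-increments*, and set
$$c_y(u)=\sum_{p=1}^{|u|}\langle u^{(p)}\rangle\langle u\rangle^{-1}\in\mathbb Z[G].$$
By Lemma 4 this depends only on $\langle u\rangle$, since the omitted shuffle $yu$ gives $\langle y\rangle\langle u\rangle$. Also,
$$c_y(uv)=c_y(u)+\langle u\rangle c_y(v)\langle u\rangle^{-1}.$$
Extend the resulting homomorphism into $\mathbb Z[G]\rtimes\Gamma^y$. This makes $c_y$ a cocycle on $\Gamma^y$ for the conjugation action.

Let $\Omega\subset G$ be the $\Gamma^y$-orbit of an increment. The sum of the coefficients of $c_y(x)$ on $\Omega$ is a nonzero homomorphism in $x$, which we call the *mass* of $\Omega$.

**Lemma 5.** *If $|\Omega|>1$, there is a surjective homomorphism $\mu_\Omega:\Gamma^y\to\mathbb Z$ whose kernel is the stabilizer of every point of $\Omega$. The restriction of $c_y(x)$ to $\Omega$ depends only on $\mu_\Omega(x)$.*

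*Proof.* Let $c$ be the restricted cocycle. If $x^k$ fixes a point and $k\neq0$, then $x$ fixes it. So $\Omega$ is infinite, and $\mathbb Z\Omega$ has no nonzero invariant vector.

If $g$ acts trivially, then $c(xgx^{-1}g^{-1})=(x-1)c(g)$. By nilpotency, all sufficiently long products $(x_1-1)\cdots(x_r-1)$ kill $c(g)$. The absence of invariant vectors forces $c(g)=0$. We may therefore pass to the faithful quotient $\Lambda$, which is torsion-free and nilpotent.

Take a central $z\ne1$ in $\Lambda$. It has no fixed point, so all its orbits are infinite. The cocycle identity gives
$$(1-z)c(x)=(1-x)c(z).$$
Thus the image of $c(z)$ in $\mathbb Z[\Omega/z^{\mathbb Z}]$ is invariant. If $z$ had infinitely many orbits, this image would vanish, so $c(z)=(1-z)v$ for some $v$. Then $c(x)=(1-x)v$, contradicting nonzero mass.

So $z$ has finitely many orbits. The finite-index subgroup preserving each of them acts on them by translations, and is abelian. Hence $\Lambda$ is abelian and acts freely. It contains $z^{\mathbb Z}$ with finite index, so $\Lambda\cong\mathbb Z$. ∎

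Suppose now that $G$ is nonabelian, with Malcev Lie algebra $\mathfrak g$. A nonzero linear form on $[\mathfrak g,\mathfrak g]/[\mathfrak g,[\mathfrak g,\mathfrak g]]$ gives a nonzero alternating bihomomorphism $\omega:G\times G\to\mathbb R$. We also view it on $\Gamma$. By Lemma 5, there are constants $\zeta_\Omega$, zero for one-point orbits, with
$$\omega(x,\gamma)=\zeta_\Omega\,\mathrm{mass}_\Omega(x)\qquad(x\in\Gamma^y,\ \gamma\in\Omega).\tag{3}$$

**Lemma 6.**

1. *Each $\omega(\cdot,x)$ has range at most 2.*
2. *If the content of $t\in\Gamma$ is the difference of two nonzero letters, then $\omega(t,\gamma)$ is the same for all $y$ and all $y$-increments $\gamma$.*
3. *For all but finitely many $y$, every $y$-increment $\gamma$ has $\omega(\cdot,\gamma)\ne0$ on $\Gamma^y$.*

*Proof.* Apply $T_y$ in the second argument of $\omega(x,x')$. By (3), the result is $\sum_\Omega\zeta_\Omega\,\mathrm{mass}_\Omega(x)\,\mathrm{mass}_\Omega(x')$, which is symmetric. Therefore
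$$(T_y\otimes1+1\otimes T_y)\,\omega=0\quad\text{on }\Gamma^y\times\Gamma^y.\tag{4}$$

Over a finite alphabet, the real homomorphisms form a finite-dimensional space filtered by range. Filter its tensor square by the sum of the two ranges. Let $d$ be the largest filtration degree of $\omega$ over all finite alphabets, attained on $\Sigma$. For $y\notin\Sigma$, equations (2) and (4) show that $(2-d)\omega$ has degree less than $d$ on $\Sigma$. Hence $d=2$, proving part 1.

On any finite alphabet we can now write
$$\omega(x,x')=n(x)h(x')-h(x)n(x')+\theta(x,x'),$$
where $h$ has a window function $\eta$ of length 2 and $\theta$ is an alternating bilinear form in the contents. We have $T_yh=-h+\psi_y$, where $\psi_y$ is linear in the content and $\psi_y(a)=\eta(a,y)+\eta(y,a)$. Equation (4) says that $\psi_y+\theta(y,\cdot)$ is a multiple of $n$. That is,
$$\eta(a,y)+\eta(y,a)+\theta(y,a)=\lambda(y)\qquad(y\neq0,\ a\ne y)\tag{5}$$
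for some constants $\lambda(y)$. For nonzero $a,y$ this gives $2\theta(y,a)=\lambda(y)-\lambda(a)$. So, for $t$ as in part 2, the value $\omega(t,\gamma)=-h(t)+\theta(t,y)$ is independent of $y$ and $\gamma$.

For part 3, take a finite alphabet with at least three nonzero letters on which $\omega\ne0$. If $h$ depended only on content, we could absorb it into $\theta$ and take $\eta=0$. Then (5) would give $\lambda(y)=-\lambda(a)$ for distinct nonzero letters, forcing $\lambda=0$ and $\omega=0$.

So some $x_0$ has zero content and $h(x_0)\ne0$. On every larger finite alphabet, $\omega(x_0,\cdot)$ is a multiple of $n$, necessarily $-h(x_0)n$. Since $x_0\in\Gamma^y$ for all but finitely many $y$, part 3 follows. ∎

## 6. Distant comparisons do not matter

**Proposition 7.** *For $|w|\ge2L$, the value $f(w)$ depends only on $B_L(w)$ and the sequence of patterns of the factors of length $L+1$.*

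*Proof.* By (LE), it suffices to consider a permutation
$$w=Z\,m\,\xi\,m'\,Z',\qquad |m|=|m'|=L,$$
and a letter $y$ of $Z$ or $Z'$ consecutive in value with $\xi$. We must show that their relative order does not affect $f$.

Take all letters positive. Let $I$ be an open interval of positive numbers containing $\xi,y$ and no other letter of $w$. We may move $\xi$ and $y$ within $I$. Let $\Sigma$ consist of $0$ and the other letters. Let $\varphi$ be the frame of $w$ with $y$ deleted, and put $b_\xi=s\,m\,\xi\,m'\,s$.

We first choose $\xi_-<y<\xi_+$ in $I$ so that $g_\pm=\langle b_{\xi_\pm}\rangle$ satisfy
$$c_y(g_-^ig_+^{1-i})=c_y(g_+)+i\nu\qquad(i\in\mathbb Z)\tag{6}$$
for a fixed $\nu\in\mathbb Z[G_\varphi]$. If $G_\varphi$ is abelian, $c_y$ is a homomorphism and any choice works.

Otherwise fix $y_0\notin I\cup\Sigma$ and a $y_0$-increment $\gamma_0$. By (3), $\omega(\langle b_\xi\rangle,\gamma_0)$ takes finitely many values as $\xi$ varies, since the mass is an integer between $0$ and $|b_\xi|$. Choose $\xi_-<\xi_+$ giving the same value, and choose $y$ between them as in Lemma 6(3). By Lemma 6(2), $\omega(g_-g_+^{-1},\gamma)=0$ for every $y$-increment $\gamma$. Every orbit of such an increment has $\zeta_\Omega\ne0$, so $\mu_\Omega(g_-)=\mu_\Omega(g_+)$. Lemma 5 gives (6) with $\nu=0$.

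Let $u,u'$ be padded words over $\Sigma$. Let $X,Y$ be $Zmu$ and $u'm'Z'$ with $y$ deleted. For $i,j\geq0$, the pattern of
$$w_{ij}=X\,b_{\xi_-}^{\,i}\,b_{\xi_+}^{\,j}\,Y$$
depends only on $i+j$. So the distribution of $f$ on $w_{ij}⧢y$ depends only on $i+j$. For a real polynomial $F$, the sum of $F\circ f$ over this shuffle set is
$$\Phi(i,j)=\sum_pF\Big(f_{\varphi_p}\big(\langle X_p\rangle g_-^ig_+^j\langle Y_p\rangle\big)\Big)+\sum_{\gamma\in G_\varphi}c_y(g_-^ig_+^j)_\gamma\,F\Big(f_\varphi\big(\langle X\rangle\gamma g_-^ig_+^j\langle Y\rangle\big)\Big).$$
Here $(X_p,Y_p)$ runs over the insertions of $y$ into $X$ or $Y$, and $\varphi_p$ is the resulting frame.

This expression is a polynomial on all of $\mathbb Z^2$. Indeed, $c_y(g^i)=\sum_{k=0}^{i-1}g^kc_y(g)g^{-k}$, with the usual convention for negative $i$, and indefinite sums of polynomials are polynomials. Hence $\Phi(i,1-i)$ is constant for all integers $i$.

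Since $F$ is arbitrary, (6) shows that a finite signed measure
$$\sum_\iota(a_\iota+i\,a'_\iota)\,\delta_{q_\iota(i)}$$
is independent of $i$. Here each $q_\iota$ is a polynomial map, each $a_\iota\ge0$, and $a_\iota=1$ for the terms indexed by $p$.

Let $q$ be a nonconstant map among the $q_\iota$. For large $i$, the point $q(i)$ lies outside the fixed support and differs from the values of the other maps. So $\sum_{q_\iota=q}(a_\iota+ia'_\iota)=0$ for large $i$. This forces all these $a_\iota$ to vanish. Consequently, the maps indexed by $p$ are constant.

Take $p$ to be the original position of $y$ and compare $i=0$ with $i=1$:
$$f_{\varphi_p}\big(\langle Zm\rangle\,x\,g_-\,x'\,\langle m'Z'\rangle\big)=f_{\varphi_p}\big(\langle Zm\rangle\,x\,g_+\,x'\,\langle m'Z'\rangle\big).$$
This holds for $x=\langle u\rangle$ and $x'=\langle u'\rangle$, hence by density for all $x,x'\in\Gamma_\Sigma$. Put $x=\langle sm\rangle^{-1}$ and $x'=\langle m's\rangle^{-1}$. By Lemma 3, the equation becomes $f(Zm\xi_-m'Z')=f(Zm\xi_+m'Z')$. ∎

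By Proposition 7 and density, two padded words with the same sequence of $(L+1)$-factor patterns are equal in every $G_\varphi$. In particular, $\Gamma^y$ surjects onto $G_\varphi$.

Call a homomorphism $h:\Gamma\to\mathbb R$ *invariant* if it agrees on all such pairs of words. Homomorphisms factoring through a $G_\varphi$ are invariant.

An invariant $h$ of range $k\geq1$ has a window function that is itself a statistic. To see this, let $\infty$ denote any sufficiently large letter. Then $h^\circ(w)=h(s\infty^Lw\infty^Ls)$ is a statistic. Put $\eta(mz)=h^\circ(mz)-h^\circ(m)$ for $|m|=k-1$. Its sum over the cyclic factors of a padded $u$ telescopes to $h^\circ(su)-h^\circ(s)=h(u)$.

Thus invariant homomorphisms of range at most 2 lie in $\operatorname{span}(n,\mathrm{des})$. Omitting a nonzero letter from the alphabet does not change the range of an invariant homomorphism. So (2) gives, for invariant $h$,
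$$T_yh\in\operatorname{span}(n,\mathrm{des})\ \Longrightarrow\ h\in\operatorname{span}(n,\mathrm{des}).\tag{7}$$

## 7. Nonabelian frames give the major index

**Proposition 8.** *If $G=G_\varphi$ is nonabelian, its real homomorphisms are spanned by $n$ and des. The image of a word $w$ in $G$ is determined by the length, descent number and major index of $sws$.*

*Proof.* By Lemma 6(1) and invariance, $\omega(x,x')$ is a nonzero multiple of
$$n(x)\operatorname{des}(x')-\operatorname{des}(x)\,n(x').$$
In particular, $n$ and des factor through $G$.

Fix $y=1$. Every increment has $n(\gamma)=1$, so $\omega(\cdot,\gamma)\ne0$. By (3), every $\mu_\Omega$ is a combination of $n$ and des. Lemma 5 now has two consequences:

- $c_y(x)$ depends only on $n(x)$ and $\operatorname{des}(x)$;
- the commutator subgroup of $G$ centralizes every $y$-increment.

The first consequence and (7) show that $n$ and des span the real homomorphisms of $G$.

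There are increments with des equal to $0$ and to $1$. These two elements generate the Malcev Lie algebra, since they span its abelianization. By the second consequence, its derived algebra is central. It is therefore the Heisenberg algebra. So there is a function $z$ on $G$ such that $(n,\mathrm{des},z)$ is injective and
$$z(xx')=z(x)+z(x')+n(x)\operatorname{des}(x').$$

On padded words, maj obeys the same rule. Hence $h=z-\mathrm{maj}$ extends to an invariant homomorphism of $\Gamma$. We have
$$T_yh(u)=\sum_\gamma c_y(u)_\gamma\big(z(\gamma)+\operatorname{des}u\big)-\sum_{p=1}^{|u|}\big(\operatorname{maj}(u^{(p)}0)-\operatorname{maj}(u0)\big).$$
The first sum depends only on $|u|$ and $\operatorname{des}u$. So does the second, by Stanley's theorem: it omits from $u0⧢y$ only the two end insertions, which increase maj by $\operatorname{des}u+1$ and $0$.

By (7), $h\in\operatorname{span}(n,\mathrm{des})$. Thus $n$, des and maj determine $z$. ∎

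## 8. Abelian frames give the peak number

**Proposition 9.** *Every real homomorphism of every $G_\varphi$ lies in $\operatorname{span}(n,\mathrm{des},\mathrm{pk})$.*

*Proof.* Let $k$ be the largest range of such a homomorphism, over all frames. We may assume $k\ge3$. Let $h$ have range exactly $k$, with a statistic $\eta$ as its window function.

The *mixed differences* of a function $q$ on words are the quantities
$$q(xmz)-q(\tilde xmz)-q(xm\tilde z)+q(\tilde xm\tilde z).$$
They all vanish exactly when $q$ is a function ignoring the last letter plus a function ignoring the first. So $\eta$ has a nonzero mixed difference.

**Step 1: a second moment.** Suppose padded words $u,v$ have the same major index and the same multiset of cyclic factors of length $k$. Then they are equal in every $G_\varphi$. For nonabelian groups this is Proposition 8. Torsion-free abelian groups are separated by their real homomorphisms.

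For $1\le b\le k-2$, Lemma 4 shows that such $u,v$ have the same value of
$$Q_b(u)=\sum_S(-1)^{|S|}\sum_{\tau\in u⧢\sigma_S}\big(h(\tau)-h(u)\big)^2.$$
Put $R=2k-1-b>k$. We show below that, on words beginning and ending with sufficiently many zeros, $Q_b$ is a constant plus the sum of a function $q_b$ over factors of length $R$.

Given this, **all mixed differences of $q_b$ vanish**. Indeed, put $u_{xz}=0^Mxmz0^M$, with $|m|=R-2$ and $M$ large. The words
$$u_{xz}\,u_{\tilde x\tilde z}\,u_{\tilde x\tilde z}\,u_{xz}\qquad\text{and}\qquad u_{x\tilde z}\,u_{\tilde xz}\,u_{\tilde xz}\,u_{x\tilde z}$$
have the same major index and the same multiset of factors of length $k$. Their values of $Q_b$ differ by twice the mixed difference.

**Step 2: $b=1$.** The change in $h$ caused by inserting $y$ depends on the $k-1$ letters on each side of the gap. Take $q_1$ to be its square. Write these two sides as $xU$ and $Vz$, with $U$ ending in $\alpha$ and $V$ beginning with $\delta$. Put
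$$\ell(W)=\eta(xW)-\eta(\tilde xW),\qquad r(W)=\eta(Wz)-\eta(W\tilde z).$$
Step 1 gives
$$\big(\ell(Uy)-\ell(U\delta)\big)\big(r(yV)-r(\alpha V)\big)=0.$$

For some $V,z,\tilde z$, the step function $y\mapsto r(yV)$ jumps at one of their letters, say $a'$. Suppose $y\mapsto\ell(Uy)$ jumps at a letter $a\ne\alpha$. Move the letters of $V,z,\tilde z$, preserving their order, so that $a'$ lies strictly between $a$ and $\alpha$ and the others lie outside the closed interval between them. The second factor is then nonzero for $y$ just below or just above $a$. So $\ell(Uy)=\ell(U\delta)$ on both sides of $a$, a contradiction.

Thus $\ell(Uy)$ can jump only at $\alpha$. Symmetrically, $r(yV)$ can jump only at $\delta$. It follows that $\eta$ has the same mixed differences as
$$\eta_0(xmz)=[x>m_1]\,\kappa(m)\,[m_{k-2}<z]$$
for some nonzero statistic $\kappa$. So $h$ is the window sum of $\eta_0$ plus an invariant homomorphism of range less than $k$.

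If $k=3$, then $\kappa$ is constant and the window sum counts valleys. Cyclically, there are as many valleys as peaks, so the proposition follows.

**Step 3: $k\ge4$ is impossible.** Now set
$$\ell(mz)=\kappa(m)[m_{k-2}<z],\qquad r(xm)=[x>m_1]\kappa(m).$$
This pair has shape 1. Suppose it has shape $b-1$, where $2\le b\le k-2$. Then each of the first $b-1$ and last $b-1$ arguments of $\eta_0$ matters only through comparisons with its neighbours.

Expand the square in $Q_b$ as a sum over ordered pairs of windows, each of length $k$ or $k-1$ and each taken from $s\tau s$ or $sus$. Fix the positions of the inserted letters and sum over $S$. By toggling, a product vanishes unless every pair $\sigma_i,\sigma_{i+1}$ lies in one of its two windows. Two kinds of products remain.

- **(i)** The windows share an inserted letter and together contain all inserted letters.
- **(ii)** One window $W$ contains all inserted letters, and the other window $W'$ contains none.

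In (ii), a window $W'$ common to the old and new words occurs with both signs and cancels. So we retain only old windows $W'$ that are broken by the insertion. Such a window shares an old letter with $W$.

Every remaining product involves at most $R$ consecutive old letters. This gives the function $q_b$ promised in Step 1; the two ends contribute a constant.

Only products involving exactly $R$ old letters affect the mixed differences of $q_b$. In these, both windows have length $k$ and they share exactly one letter. In (ii), $W$ then ends with an inserted letter on the side facing $W'$.

Take the maximal contiguous run of inserted letters containing that end letter in (ii), or the shared letter in (i). If this run is not all of $\sigma$, toggle an index separating it from the rest of $\sigma$. Within either window, this changes only non-neighbouring comparisons involving the $b-1$ letters at one end. So the product cancels.

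What remains on a factor of length $R$ is precisely $2C_b(\eta_0,\eta_0)$. Taking its mixed difference in the first and last letters gives $C_b(\ell,r)=0$.

Lemma 2 now advances the shape to $b$. If it gives the opposite shape at $b=2$, replace $\eta_0$ by $[x<m_1]\kappa(m)[m_{k-2}>z]$, which has the same mixed differences, and continue with all inequalities reversed.

We reach shape $k-2$ or opposite shape $k-2$. Then $\kappa$ is supported on words that are both increasing and decreasing. Since $k-2\ge2$, this gives $\kappa=0$, a contradiction. ∎

## 9. Proof of Theorem A

For each value of $B_L$, fix a frame $\varphi=(P,Q)$ of positive letters realizing it. Every permutation in this boundary class is order-isomorphic to some $w=PvQ$. The descent number, peak number and major index of $sws$ are affine functions of $\operatorname{des}w$, of $\operatorname{pk}w$, and of $(|w|,\operatorname{des}w,\operatorname{maj}w)$, respectively.

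If $G_\varphi$ is nonabelian, Proposition 8 expresses $\langle w\rangle$ in $G_\varphi$ as a product of powers of $\langle0\rangle$, $\langle1\rangle$ and their commutator. The exponents are polynomials in $n$, des and maj.

If $G_\varphi$ is abelian, Proposition 9 expresses $\langle w\rangle$ as a product of powers of $\langle0\rangle$, $\langle1\rangle$ and $\langle2\,1\rangle$. The exponents are affine in $n$, des and pk.

So on each boundary class, $f$ is a polynomial in $(n,\mathrm{des},\mathrm{maj})$ or in $(n,\mathrm{des},\mathrm{pk})$. Call the class a *peak class* if the latter holds. It remains to show that if one class is a peak class, then all are.

Let $(P,Q)$ represent a peak class. For $0\le j\le J$, put $u_j=s\,0^j\,1\,0^{J-j}s$ and $w_j=Pu_jQ$. Then $f(w_j)$ is independent of $j$. In any context $Xu_jY$, increasing $j$ by one preserves pk and des and increases maj by one.

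Apply Lemma 1, using Stanley's theorem and the shuffle-compatibility of (pk, des). On each piece $X(u_j⧢\sigma')Y$ of $w_j⧢\sigma$, the distributions of $(\mathrm{pk},\mathrm{des})$ and of $(\mathrm{des},\mathrm{maj}-j)$ are independent of $j$. The boundary class is constant on each piece.

Sum $\|f\|^2$ over $w_j⧢\sigma$. The total is independent of $j$, and so is the contribution of the peak classes. Therefore
$$\sum_\tau\big\|F_\tau(|\tau|,\operatorname{des}\tau,\operatorname{maj}\tau+j)\big\|^2$$
is constant for $0\le j\le J$. Here $\tau$ runs over the elements of $w_0⧢\sigma$ in the other classes, and $F_\tau$ is the polynomial of its class.

There are finitely many classes, so we can take $J$ greater than twice all their degrees. A constant sum of squares of real polynomials has constant summands. Hence each $F_\tau(|\tau|,\operatorname{des}\tau,\cdot)$ is constant.

Suppose $(P',Q')$ represents a class that is not a peak class. Take $\sigma=P'vQ'$ on new letters, and $\tau=P'w_0vQ'$. As $v$ varies, $(|\tau|,\operatorname{des}\tau)$ ranges over a Zariski-dense subset of the plane. So the polynomial of this class does not involve maj, and the class is a peak class after all. ∎

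## 10. Proof of Theorem B

Suppose two permutations have the same length, des and $\mathrm{Des}_{L,L}$, but different descent sets. Their middle descent words differ and have the same number of descents, so each contains both an ascent and a descent. Such a descent word can be realized with any prescribed distinct end letters. Without changing descent sets, we may therefore replace the two permutations by
$$PuQ,\quad Pu'Q,\qquad |P|=|Q|=L+1.\tag{8}$$
These have the same $B_L$. Theorem A now gives the second assertion of Theorem B.

For the first assertion, it suffices to change one argument of a shuffle at a time. Since Des is shuffle-compatible, we need only compare the shuffles of the two permutations in (8) with a common $\sigma$.

Suppose they have the same $\mathsf M_L$. Then $XuY$ and $Xu'Y$ have the same (des, maj) whenever $X$ ends with the last letter of $P$ and $Y$ begins with the first letter of $Q$. By Stanley's theorem and Lemma 1, corresponding pieces $X(u⧢\sigma')Y$ and $X(u'⧢\sigma')Y$ of the two shuffle sets have the same distribution of (des, maj). On these pieces, $X$ and $Y$ determine $\mathrm{Des}_{L,L}$. So $\mathsf M_L$ is shuffle-compatible.

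Suppose instead that they have the same $\mathsf P_L$. Write them as $P_0\,xvy\,Q_0$ and $P_0\,xv'y\,Q_0$, where $|P_0|=|Q_0|=L-1$. The words $v,v'$ have the same first letter and the same last letter. Hence $XvY$ and $Xv'Y$ have the same $\mathsf P_1$ whenever $X$ ends with $x$ and $Y$ begins with $y$.

By the theorem of Yang and Yan and Lemma 1, $\mathsf P_1$ has the same distribution on $x(v⧢\sigma')y$ and $x(v'⧢\sigma')y$. The value of $\mathsf P_L$ on a full shuffle is determined by its parts before $x$ and after $y$, together with $\mathsf P_1$ of the part from $x$ to $y$. So $\mathsf P_L$ is shuffle-compatible. ∎
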